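\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Minimax Rates for Gaussian Mixtures with an Unknown\\ Common Covariance and Any Number of Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ observations from a Gaussian mixture in $\R^d$ with at most $k$ components, means in a fixed ball, and one unknown covariance with spectrum in a fixed positive interval. We find the minimax risk of estimating the mixing measure in every Wasserstein distance $W_q$, $q<\infty$, and the covariance in every Schatten norm. The upper and lower bounds match up to constants independent of $n$, $d$ and $k$, over the whole range $2\le k\le\infty$. Let $L\asymp\log(n/d)/\log\log(n/d)$ solve $L^{2L}=n/d$. The rates $(d/n)^{1/(4k)}$ and $(d/n)^{1/(2k)}$, known for fixed $k$, hold with uniform constants for all $k\le L$. For larger $k$ the operator-norm risk stays at $1/L$, while the $W_1$ risk is $\sqrt{m/L}$ for an explicit effective dimension $m$. The mixing measure can therefore be estimated consistently exactly when $n/d\to\infty$ and $\min\{d,\log k\}=o(L)$. If $k$ is unknown, the same bounds hold with $d/n$ replaced by $(d+\log n)/n$, and the added logarithm is necessary. The upper bounds rest on a decay estimate for the spectrum of the covariance error and a dimension-free comparison of total variation at two noise levels. The estimators are not computationally efficient.
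\end{abstract}

\section{Introduction}\label{sec:intro}

When the components of a Gaussian mixture share an unknown covariance, spread among the means can be mistaken for noise. \citet{bui2026} measured this effect for a fixed number $k\ge2$ of components. For $n\ge d$, the minimax risks have order $(d/n)^{1/(4k)}$ for the mixing measure in $W_1$ and $(d/n)^{1/(2k)}$ for the covariance in operator norm. The constants in that theorem depend on $k$, and growing or unknown $k$ and other covariance losses are left open there. The two formulas cannot be right for all $k$. Both tend to one as $k\to\infty$, although the covariance can be estimated consistently with no bound on $k$.

We determine the risks as functions of all three parameters. For $n\ge d$, let $L\ge1$ solve $L^{2L}=n/d$, and put
\[
h=\min\Big\{\Big(\frac dn\Big)^{1/(2k)},\frac1L\Big\},\qquad
m=\min\Big\{d,\ L,\ 1+\frac{\log k}{\log(2+L/\log k)}\Big\}.
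\]
With constants independent of $n,d,k$, the minimax risk has order
\[
\sqrt{mh}\quad\text{for the mixing measure in }W_1,\qquad\quad
h\quad\text{for the covariance in operator norm}.
\]
We also obtain the order of the risk for every $W_q$ and every Schatten norm, and the price of not knowing $k$.

The two quantities have a direct meaning. The number $h$ is the largest variance that can be moved undetected from the noise into the mixing measure along one direction. The number $m$ counts the directions in which this can be done at once. A bounded measure can imitate a Gaussian to the accuracy of the data by matching about $2L$ moments. Doing so in $\ell$ dimensions takes about $\binom{\ell+2L}{\ell}$ atoms, and $m$ is, up to a constant factor, the largest $\ell\le\min\{d,L\}$ that $k$ atoms can afford. Collinear alternatives, which suffice for fixed $k$, stop being least favorable once $m$ is large.

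Most of the work is in the upper bound. The usual passage from one-dimensional projections to $W_1$ loses a power of $k$, so we replace it. First, a rank argument shows that two models with nearly equal moments have covariances that differ appreciably in only $O(m)$ directions. Second, we cancel the noise that the two models share and show that the remaining laws are close in total variation after a small Gaussian smoothing. Decoding to the nearest atom at this point would still lose an unbounded factor. The third step removes that factor by continuing the likelihood ratio analytically in the noise level.

Section~\ref{sec:related} reviews earlier results, and Section~\ref{sec:model} states ours. Section~\ref{sec:inverse} proves the inverse inequality behind the upper bounds. Section~\ref{sec:upper} constructs the estimators, and Section~\ref{sec:lower} proves the lower bounds. The appendices prove the lemmas used along the way.

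\section{Earlier Work and Comparison}\label{sec:related}

\paragraph{Finitely many components.}
On the line, \citet{wu2020} proved the rates $n^{-1/(4k)}$ and $n^{-1/(2k)}$ for an unknown common variance, with upper bounds whose prefactors are polynomial in $k$. Rates for general finite mixtures are due to \citet{heinrich2018}. For known covariance and fixed $k$, \citet{doss2023} found the $W_1$ rate $(d/n)^{1/4}+n^{-1/(4k-2)}$. The closest result to ours is that of \citet{bui2026}, and we keep its overall plan: robust directional moments, a joint fit, an inverse inequality, and a packing of compensated alternatives. Our scalar comparison follows the arguments of \citet{wu2020} and \citet{bui2026}, with the dependence on $k$ made explicit. Hiding a moment-matched law along an unknown direction is also the construction of \citet{dks2017}.

\paragraph{Unrestricted mixing measures.}
For bounded means on the line, the variance rate $\log\log n/\log n$ is due to \citet{kotekal2024}. In a fixed dimension, \citet{bariletto2026} proved inverse bounds for an unknown shared covariance. \citet{nguyen2026} improved their bound for the mixing measure to order $L^{-1/2}$. They also showed that this order and the covariance order $L^{-1}$ are sharp for $d=1$. Their upper bound holds in an Orlicz--Wasserstein distance stronger than those considered here, with constants that depend on $d$. Table~\ref{tab:comparison} summarizes the known cases.

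\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Range & $W_1$ risk & Constants may depend on & Reference\\
\midrule
$d=1$, $k$ fixed & $\asymp n^{-1/(4k)}$ & $k$ & \citet{wu2020}\\[2pt]
any $d$, $k$ fixed & $\asymp(d/n)^{1/(4k)}$ & $k$ & \citet{bui2026}\\[2pt]
$d$ fixed, $k=\infty$ & $\lesssim L^{-1/2}$, sharp for $d=1$ & $d$ & \citet{nguyen2026}\\[2pt]
any $d$, $2\le k\le\infty$ & $\asymp\sqrt{mh}$ & neither $k$ nor $d$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Results for an unknown common covariance and bounded means, with $n\ge d$. The third row is the rate implied by an inverse bound.}
\label{tab:comparison}
\end{table}

\paragraph{Changing the noise level.}
Lemma~\ref{lem:noise} is a Gaussian counterpart of the inequalities for sparse distributions used in noisy population recovery \citep{lovett2015,de2016}. Complex-analytic arguments for that problem appear in \citet{polyanskiy2017}. In work on density estimation, \citet{do2026} continue the same Gaussian kernel analytically in the scale of the displacement in order to resum its Hermite series.

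\paragraph{Adaptation and matrix losses.}
The logarithmic price of adaptation is of the kind found by \citet{lepskii1990}, and our proof of its necessity is the constrained-risk argument of \citet{brown1996}. The term $d^{1/p}\sqrt{d/n}$ in our Schatten-norm rate is the familiar cost of estimating the covariance of a single Gaussian; see \citet{ma2015}.

\section{Model and Minimax Rates for All $k$}\label{sec:model}

Fix $R>0$ and $0<a<b<\infty$, and put $v=(a+b)/2$. For $k\in\{2,3,\dots\}\cup\{\infty\}$, let $\M_{k,d}$ consist of the pairs $(P,\Sigma)$ such that $aI_d\preceq\Sigma\preceq bI_d$ and $P$ is a probability measure on $\{x\in\R^d:|x|\le R\}$ with at most $k$ support points. For $k=\infty$, any probability measure on the ball is allowed. We observe $n$ independent draws from $F_{P,\Sigma}=P*N(0,\Sigma)$.

Let $W_q$ be the Euclidean Wasserstein distance of order $q\in[1,\infty)$. Let $\|\cdot\|_p$ be the Schatten norm of order $p\in[1,\infty]$, so that $\|\cdot\|_\infty=\|\cdot\|_{\op}$. The minimax risks over all Borel estimators are
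\[
\mathcal R_{P,q}=\inf_{\widehat P}\sup_{\M_{k,d}}\E\,W_q(\widehat P,P),\qquad
\mathcal R_{\Sigma,p}=\inf_{\widehat\Sigma}\sup_{\M_{k,d}}\E\|\widehat\Sigma-\Sigma\|_p .
\]
Throughout, $c$ and $C$ are positive constants that depend only on $R,a,b$ and may change from line to line. Constants $c_q,C_q$ may also depend on $q$.

For an accuracy $\eps\in(0,1]$, define $L\ge1$ by $L^L=1/\eps$, and set
\begin{equation}\label{eq:scales}
h=\min\{\eps^{1/k},1/L\},\qquad m=\min\{d,L,m_*\},\qquad m_*=1+\frac{\log k}{\lambda},
\end{equation}
where $\lambda=\log(2+\varrho)$ and $\varrho=L/\log k$. For $k=\infty$, read $\eps^{1/k}=1$ and $m_*=\infty$. Since $\eps^{1/L}=1/L$, we have $h=\eps^{1/\min\{k,L\}}\ge\eps$. If $k\le L$, then $\lambda\ge\log(k/\log k)\ge\frac12\log k$. Hence
\begin{equation}\label{eq:regimes}
k\le L:\quad h=\eps^{1/k}\le1/k,\quad 1\le m\le3;\qquad\qquad k>L:\quad h=1/L.
\end{equation}
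The two rate functions are
\[
r_{P,q}(\eps)=\sqrt{mh}+\eps^{1/q},\qquad r_{\Sigma,p}(\eps)=m^{1/p}h+d^{1/p}\eps .
\]

\begin{theorem}[Minimax rates]\label{thm:main}
Let $n,d\ge1$, $2\le k\le\infty$ and $\eps=\min\{1,\sqrt{d/n}\}$. For all $q\in[1,\infty)$ and $p\in[1,\infty]$,
\[
c\,r_{P,q}(\eps)\le\mathcal R_{P,q}\le C_q\,r_{P,q}(\eps),\qquad
c\,r_{\Sigma,p}(\eps)\le\mathcal R_{\Sigma,p}\le C\,r_{\Sigma,p}(\eps).
\]
A single Borel estimator with values in $\M_{k,d}$ attains the upper bounds for all $q$ and $p$.
\end{theorem}

Because $\eps\le h$, the rates reduce to $\sqrt{mh}$ for $q\le2$ and to $h$ for $p=\infty$. For fixed $k$, the case $q=1$, $p=\infty$ is the theorem of \citet{bui2026}. Table~\ref{tab:phases} lists the phases in $k$.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lcc@{}}
\toprule
Number of components & $W_1$ or $W_2$ risk & Operator-norm risk\\
\midrule
$2\le k\le L$ & $(d/n)^{1/(4k)}$ & $(d/n)^{1/(2k)}$\\[4pt]
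$L<k\le e^L$ & $\Big(\dfrac1L\min\Big\{d,\dfrac{\log k}{\log(2+L/\log k)}\Big\}\Big)^{1/2}$ & $1/L$\\[10pt]
$e^L<k\le\infty$ & $\min\{1,\sqrt{d/L}\}$ & $1/L$\\
\bottomrule
\end{tabular}
\caption{Order of the minimax risks for $n\ge d$, where $L^{2L}=n/d$.}
\label{tab:phases}
\end{table}

\begin{corollary}[Consistency]\label{cor:consistency}
Let $d$ and $k$ vary with $n$. Then $\mathcal R_{\Sigma,\infty}\to0$ if and only if $n/d\to\infty$. Also $\mathcal R_{P,q}\to0$ if and only if $n/d\to\infty$ and
\[
\min\{d,\log k\}=o\Big(\frac{\log(n/d)}{\log\log(n/d)}\Big).
\]
\end{corollary}

\begin{proof}
We have $\eps\le h\le1/L$, which gives the first claim and the necessity of $n/d\to\infty$ in the second. Suppose $L\to\infty$. Where $k\le L$, we have $mh\le3/L$ and $\log k=o(L)$. Where $k>L$, we have $mh=\min\{d/L,\,1,\,1/L+1/(\varrho\lambda)\}$. This tends to zero exactly when $\min\{d/L,1/\varrho\}$ does.
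\end{proof}

\paragraph{The effect of many components.}
Take $d\asymp\sqrt n$. The $W_1$ risk has order $\sqrt{\log\log n/\log n}$ when $k$ is any fixed power $(\log n)^\beta$ with $\beta\ge1$. It has order $(\log n)^{-1/4}$ when $\log k\asymp\sqrt{\log n}$, and it stays bounded away from zero when $k$ is a positive power of $n$. In all three cases the operator-norm risk has order $\log\log n/\log n$.

\begin{theorem}[Unknown number of components]\label{thm:adapt}
Let $\bar\eps=\min\{1,\sqrt{(d+\log n)/n}\}$.
\begin{enumerate}
\item[(i)] There is a Borel estimator, not depending on $k$, whose risks over $\M_{k,d}$ are at most $C_q\,r_{P,q}(\bar\eps)$ and $C\,r_{\Sigma,p}(\bar\eps)$ for all $2\le k\le\infty$ and all $q,p$.
\item[(ii)] Fix a finite $k\ge2$ and $\alpha>1/(4k)$. There are $c',n_0>0$, depending on $k,\alpha,R,a,b$, such that the following holds for $n\ge n_0$ and every $d$. An estimator with $W_1$ risk at most $n^{-\alpha}$ at $(\delta_0,vI_d)$ has maximal $W_1$ risk at least $c'(\log n/n)^{1/(4k)}$ over $\M_{k,d}$. The same holds for the operator-norm risk, with $n^{-2\alpha}$ and $c'(\log n/n)^{1/(2k)}$.
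\end{enumerate}
\end{theorem}

Adaptation is thus free when $d\ge\log n$. When $d<\log n$, an estimator that meets the bounds in (i) for two components satisfies the hypothesis of (ii) with $\alpha=1/10$, for large $n$. It then cannot improve on the $W_1$ and operator-norm bounds in (i) for any fixed $k\ge3$.

\section{Directional Moments and Inverse Stability for All $k$}\label{sec:inverse}

Put $\kappa=4(R+\sqrt{2b})^2$. For any law in the model and any unit vector $u$, Minkowski's inequality gives
\begin{equation}\label{eq:mom}
\big(\E(u^TX)^{2r}\big)^{1/2}\le(R+\sqrt{2rb})^r\le2^{-r}(\kappa r)^{r/2}\qquad(r\ge1).
\end{equation}
We compare two laws through all their directional moments:
\[
\D(F,F')=\sup_{r\ge1}\ \sup_{|u|=1}\frac{|\E_F(u^TX)^r-\E_{F'}(u^TX)^r|}{(\kappa r)^{r/2}} .
\]
By \eqref{eq:mom}, $\D\le1$ on the model.

\begin{theorem}[Inverse stability]\label{thm:inverse}
Let $(P,\Sigma),(Q,\Lambda)\in\M_{k,d}$ and $\eps\in(0,1]$. If $\D(F_{P,\Sigma},F_{Q,\Lambda})\le\eps$, then
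\[
W_q(P,Q)\le C_q\,r_{P,q}(\eps),\qquad\|\Sigma-\Lambda\|_p\le C\,r_{\Sigma,p}(\eps).
\]
\end{theorem}

The hypotheses of this theorem remain in force in this section and in Appendices~\ref{app:moments}--\ref{app:noise}. Write $H=\Sigma-\Lambda$. For a subspace $E$, let $P_E,Q_E$ be the projections of $P,Q$ onto $E$. Let $H_E=H_E^+-H_E^-$ be the compression of $H$ to $E$, split into its positive and negative parts. Cancelling the common noise leaves the two laws
\[
A=P_E*N(0,H_E^+),\qquad B=Q_E*N(0,H_E^-).
\]
Their moment tensors differ by $T_r=\int x^{\otimes r}\,d(A-B)$. We write $\|\cdot\|_F$ for the Frobenius norm of a tensor.

\begin{lemma}[Cancelling the common noise]\label{lem:cancel}
For every subspace $E$, every unit $u\in E$ and every $r\ge1$,
\[
|\langle T_r,u^{\otimes r}\rangle|\le\eps(Cr)^{r/2},\qquad
\|T_r\|_F^2\le\eps(Cr)^{r/2}\int|x|^r\,d(A+B).
\]
\end{lemma}

\begin{lemma}[Scalar comparison]\label{lem:scalar}
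Suppose that $E$ is a line and $H_E=\eta\ge0$. Then $\eta\le Ch$. If $k<\infty$, every smooth $f:\R\to\mathbb C$ with bounded derivatives satisfies
\begin{equation}\label{eq:newton}
\Big|\int f\,d(A-B)\Big|\le\eps\sum_{r=1}^{2k}\Big(\frac C{\sqrt r}\Big)^r\|f^{(r)}\|_\infty .
\end{equation}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:moments}. The next result, proved in Appendix~\ref{app:spectrum}, is where $m$ enters.

\begin{proposition}[Spectrum of the covariance error]\label{prop:spectrum}
There is $C_0=C_0(R,b)$ such that the eigenvalues $\eta_i$ of $H$ satisfy
\[
\max_i|\eta_i|\le Ch,\qquad\sum_i(|\eta_i|-C_0\eps)_+\le Cmh .
\]
\end{proposition}

For the transport bound, take $E$ to be the linear span of $\supp P\cup\supp Q$. Then $P_E=P$, $Q_E=Q$ and $d_E=\dim E\le\min\{d,2k\}$. We may assume $d_E\ge1$. Let $\phi_s$ be the density of $N(0,s^2I)$ on $E$, and put
\[
\tau=\tr(H_E^++H_E^-),\qquad V(s)=\TV(A*\phi_s,B*\phi_s).
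\]
The function $V$ is nonincreasing. Appendix~\ref{app:noise} proves the following two lemmas.

\begin{lemma}[Lowering the noise level]\label{lem:noise}
If $k<\infty$ and $0<s\le s'$, then
\[
V(s)\le\sqrt{2k}\;e^{\tau/s^2}\,V(s')^{(s/s')^3/(2\pi)} .
\]
\end{lemma}

This inequality holds for any two mixtures $A,B$ of at most $k$ Gaussians whose covariances have trace at most $\tau$. It involves neither the dimension nor the locations of the components.

\begin{lemma}[Multiscale coupling]\label{lem:coupling}
Let $s_0>0$, $s_i=2^is_0$ and $e(s)=\sqrt\tau+s\sqrt{\min\{d_E,\log k\}}$. For every integer $I\ge0$,
\[
W_q^q(P,Q)\le C_q\Big[e(s_0)^q+\sum_{i=0}^{I-1}e(s_i)^q\,V(s_i)^{4/5}+V(s_I)\Big].
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:inverse}}

By Proposition~\ref{prop:spectrum}, the sequence $(|\eta_i|-C_0\eps)_+$ has $\ell^p$ norm at most $(Cmh)^{1/p}(Ch)^{1-1/p}$. Adding $C_0d^{1/p}\eps$ proves the covariance bound.

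The pairs projected onto $E$ satisfy the hypotheses of the theorem in dimension $d_E$, and $m$ is nondecreasing in the dimension. So the same proposition gives
\begin{equation}\label{eq:tau}
\|H_E\|_{\op}\le Ch,\qquad\tau\le Cmh+C_0d_E\eps .
\end{equation}
We prove the transport bound in three cases.

\paragraph{Case 1: $q\le k\le L$.}
Here $\eps=h^k$ and $h\le1/k$. Thus $d_E\eps\le2kh^k\le2h$, and $\tau\le Ch$.

Let $\xi=\omega u$ with $u\in E$ a unit vector, and suppose that $\eta=u^THu\ge0$; the other sign is symmetric. The characteristic functions satisfy
\[
\widehat A(\xi)-\widehat B(\xi)=e^{-\xi^TH_E^-\xi/2}\big(\widehat P(\xi)e^{-\eta\omega^2/2}-\widehat Q(\xi)\big).
\]
Apply \eqref{eq:newton} on the line spanned by $u$, with $f(x)=e^{i\omega x}$. Since $(k/r)^{r/2}\le e^k$, we obtain
\[
|\widehat A(\xi)-\widehat B(\xi)|\le\eps\sum_{r=1}^{2k}\Big(\frac{C|\xi|}{\sqrt r}\Big)^r\le\big[Ch(1+|\xi|^2/k)\big]^k .
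\]
Let $\sqrt h\le s\le2$ and $f_s=(A-B)*\phi_s$. A standard Gaussian vector $g$ in $E$ has $\E|g|^{4k}\le(6k)^{2k}$, because $d_E\le2k$. Plancherel's identity therefore gives
\[
\int f_s^2=(4\pi s^2)^{-d_E/2}\,\E\Big|(\widehat A-\widehat B)\Big(\frac g{\sqrt2s}\Big)\Big|^2\le(4\pi s^2)^{-d_E/2}(Ch/s^2)^{2k}.
\]
The square root of a Gaussian density with covariance $\Gamma$ has integral $\det(8\pi\Gamma)^{1/4}$. Subadditivity of the square root then gives
\[
\int|f_s|^{1/2}\le2k\,(8\pi s^2)^{d_E/4}e^{\tau/(4s^2)}.
\]
By H\"older's inequality, $(\int|f_s|)^3\le(\int f_s^2)(\int|f_s|^{1/2})^2\le(Ch/s^2)^{2k}$. Hence, with $s_*=C_1\sqrt h$ and $C_1$ a large constant,
\begin{equation}\label{eq:base1}
V(s)\le e^{-k}(s_*/s)^{4k/3}\qquad(s_*\le s\le2).
\end{equation}

If $s_*\ge1$, the bound $W_q\le2R$ suffices. Otherwise choose $i_*\ge0$ with $\sqrt{\log k}\le2^{i_*}\le2\sqrt{\log k}$. Put $s_0=2^{-i_*}s_*$ and choose $I$ with $1\le s_I<2$. Then $e(s_0)\le Cs_*$, and $e(s)\le Cs\sqrt{\log k}$ for $s\ge s_0$. Since $\tau/s_0^2\le C\log k$, Lemma~\ref{lem:noise} with $s'=s_*$ gives
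\[
V(s_0)\le k^C\exp\big(-ck/(\log k)^{3/2}\big).
\]
In Lemma~\ref{lem:coupling}, the terms with $i<i_*$ therefore sum to at most $C_q(s_*\sqrt{\log k})^qV(s_0)^{4/5}\le C_qs_*^q$. By \eqref{eq:base1} and $k\ge q$, the terms with $i\ge i_*$ sum to at most
\[
C_q(s_*\sqrt{\log k})^qe^{-4k/5}\sum_{l\ge0}2^{l(q-16k/15)}\le C_qs_*^q .
\]
Finally $V(s_I)\le s_*^{4k/3}\le s_*^q$. Thus $W_q\le C_q\sqrt h$.

\paragraph{Case 2: $k\le L$ and $k<q$.}
Constants may now depend on $k$. Appendix~\ref{app:moments} shows that $W_{2k}^{2k}(P,Q)\le C_q\eps$. If $q\le2k$, this gives $W_q\le W_{2k}\le C_q\sqrt h$. If $q>2k$, it gives $W_q^q\le(2R)^{q-2k}W_{2k}^{2k}\le C_q\eps$.

\paragraph{Case 3: $k>L$.}
Here $h=1/L$. Let $\varrho_1\ge1$ be a large constant depending on $q,R,a,b$. If $\min\{d,\log k\}\ge L/\varrho_1$, then $m\ge c_qL$ and $W_q\le2R$ suffices. Assume the contrary. Then $L>\varrho_1\log2$ is large, and $d_E\eps\le2e^LL^{-L}\le C/L$. So \eqref{eq:tau} gives $\tau\le Cm/L\le C$. By Gaussian concentration,
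\begin{equation}\label{eq:radial}
\int|x|^r\,d(A+B)\le2\big(R+\sqrt\tau+C\sqrt{r/L}\big)^r\le\big(C(1+r/L)\big)^{r/2}.
\end{equation}
Take $s_*^2=C_2/L$ with $C_2$ a large constant. The Cauchy--Schwarz inequality gives
\[
4V(s_*)^2\le\int\frac{((A-B)*\phi_{s_*})^2}{\phi_{s_*}}
=\iint e^{x^Ty/s_*^2}\,d(A-B)(x)\,d(A-B)(y)=\sum_{r\ge1}\frac{\|T_r\|_F^2}{s_*^{2r}\,r!}.
\]
The interchanges are justified by \eqref{eq:radial}, which makes the expansion converge absolutely for large $C_2$. For $r\le L$, Lemma~\ref{lem:cancel} and \eqref{eq:radial} give $\|T_r\|_F^2\le\eps(CL)^{L/2}$. These terms sum to at most $C^LL^{-L/2}$. For $r>L$, \eqref{eq:radial} gives $\|T_r\|_F^2\le(Cr/L)^r$, so the $r$th term is at most $(C/C_2)^r$. Taking first $C_2$ and then $\varrho_1$ large, we conclude that
\[
V(s_*)\le e^{-L}.
\]
Lemma~\ref{lem:coupling} with $I=0$ and $s_0=s_*$ now gives $W_q\le C_q\sqrt{d/L}$.

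Since also $W_q\le2R$, it remains to prove $W_q\le C_q\sqrt{m_*/L}$ for finite $k$. If $\varrho\le\varrho_1$, then $m_*\ge c_qL$ and there is nothing to prove. If $\varrho>\varrho_1$, take $s_0=s_*/\sqrt\lambda$. Because $k>L$, we have $\lambda\le C\log k$, and hence $\tau/s_0^2\le Cm_*\lambda\le C\log k$. Lemma~\ref{lem:noise} gives
\[
V(s_0)\le k^C\exp\Big(-\frac L{2\pi\lambda^{3/2}}\Big)=k^{\,C-\varrho/(2\pi\lambda^{3/2})}\le k^{-q}\le L^{-q},
\]
provided that $\varrho_1$ is large. Also $e(s_0)^2\le2\tau+2C_2\log k/(\lambda L)\le Cm_*/L$. Lemma~\ref{lem:coupling} with $I=0$ completes the proof. \qed

\section{A Joint Estimator for Known and Unknown $k$}\label{sec:upper}

We use median-of-means estimates on a sphere net, as in \citet{bui2026}, but now for moments of every order. For each $r\ge1$, fix a $1/(4r)$-net $\mathcal N_r$ of the unit sphere with $|\mathcal N_r|\le(1+8r)^d\le9^{rd}$. On a great circle, a homogeneous polynomial $\pi$ of degree $r$ is a trigonometric polynomial of degree at most $r$. Every unit vector is within geodesic distance $1/(2r)$ of the net, so Bernstein's inequality gives
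\begin{equation}\label{eq:norming}
\sup_{|u|=1}|\pi(u)|\le2\max_{u\in\mathcal N_r}|\pi(u)|.
\end{equation}

Let $w\ge d$ be a parameter, and let $N_r$ be the least odd integer with $N_r\ge4rw$, so that $N_r\le6rw$. If $n\ge N_r$, form $N_r$ disjoint blocks of $\lfloor n/N_r\rfloor$ observations. Let $M_{r,u}$ be the median of the block averages of $(u^TX)^r$. If $n<N_r$, set $M_{r,u}=0$. The lack of fit of a parameter $\theta=(P,\Sigma)$ is
\[
\mathcal L(\theta)=\sup_{r\ge1}\ \max_{u\in\mathcal N_r}\frac{|M_{r,u}-\E_\theta(u^TX)^r|}{(\kappa r)^{r/2}} .
\]

\begin{proposition}[Accuracy of the fit]\label{prop:fit}
For all $\theta,\theta'\in\M_{\infty,d}$ and $y\ge1$,
\[
\D(F_\theta,F_{\theta'})\le2\mathcal L(\theta)+2\mathcal L(\theta'),\qquad
\Pr\nolimits_\theta\big\{\mathcal L(\theta)>14y\sqrt{w/n}\big\}\le e^{-w}y^{-4}.
\]
\end{proposition}

\begin{proof}
The first inequality is \eqref{eq:norming} applied to the difference of the two model moments. For the second, divide $(u^TX)^r$ by $(\kappa r)^{r/2}$. By \eqref{eq:mom}, the result has second moment at most $4^{-r}$. Put $t_r=8\cdot2^{-r}\sqrt{2N_r/n}$, and note that $t_r\le14\sqrt{w/n}$. If $n<N_r$, the error of $M_{r,u}=0$ is at most $2^{-r}\le t_r$. Otherwise Chebyshev's inequality shows that a block average errs by more than $yt_r$ with probability at most $1/(64y^2)$. The median does so with probability at most $2^{N_r}(64y^2)^{-N_r/2}=(4y)^{-N_r}$. A union bound gives
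\[
\sum_{r\ge1}9^{rd}(4y)^{-4rw}\le y^{-4}\sum_{r\ge1}(9/256)^{rw}\le e^{-w}y^{-4}.\qedhere
\]
\end{proof}

Let $\Theta_k$ be the countable set of parameters in $\M_{k,d}$ with finitely many atoms and with rational weights, locations and covariance entries. Fix an enumeration of it. Every element of $\M_{k,d}$ is a limit of elements of $\Theta_k$, with weak convergence of the mixing measures. Each moment converges along such a sequence, and by \eqref{eq:mom} the normalized moments of order $r$ differ by at most $2^{1-r}$. Hence $\inf_{\Theta_k}\mathcal L=\inf_{\M_{k,d}}\mathcal L$. The selections below involve only countably many Borel functions of the data, so they are Borel.

We also need to know how the rates change with $\eps$. For $1\le y\le1/\eps$,
\begin{equation}\label{eq:doubling}
r_{P,q}(y\eps)\le y^2r_{P,q}(\eps),\qquad r_{\Sigma,p}(y\eps)\le y^2r_{\Sigma,p}(\eps).
\end{equation}
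Indeed, $L\log L$ has derivative at least one, so $L(y\eps)\le L(\eps)\le L(y\eps)+\log y\le yL(y\eps)$. Concavity gives $\log(2+\varrho/y)\ge\lambda/y$. Therefore $h$ and $m$ each grow by a factor of at most $y$.

\paragraph{Upper bounds in Theorem~\ref{thm:main}.}
Take $w=d$. Let $\widehat\theta$ be the first element of $\Theta_k$ whose lack of fit is within $\sqrt{d/n}$ of the infimum. If $\theta$ is the true parameter, then $\D(F_{\widehat\theta},F_\theta)\le4\mathcal L(\theta)+2\sqrt{d/n}$. Put $y=\max\{1,\D(F_{\widehat\theta},F_\theta)/\eps\}$, so that $y\le1/\eps$. If $n\le d$, then $y=1$. Otherwise Proposition~\ref{prop:fit} gives $\E y^2\le C$. Apply Theorem~\ref{thm:inverse} at accuracy $y\eps$, use \eqref{eq:doubling}, and take expectations. \qed

\paragraph{Proof of Theorem~\ref{thm:adapt}(i).}
Take $w=d+\log n$. Let $\widehat k$ be the least finite $k'\ge2$ such that some element of $\Theta_{k'}$ has $\mathcal L\le15\sqrt{w/n}$, and output the first such element. If there is no such $k'$, output $(\delta_0,vI_d)$. Let $\theta\in\M_{k,d}$ be the true parameter. With probability at least $1-1/n$ we have $\mathcal L(\theta)\le14\sqrt{w/n}$. On this event $\widehat k$ exists, $\widehat k\le k$, and $\D(F_{\widehat\theta},F_\theta)\le\min\{1,58\bar\eps\}$. So Theorem~\ref{thm:inverse} and \eqref{eq:doubling} apply. Off the event, the losses are at most $2R$ and $bd^{1/p}$. Their contribution is absorbed because $1/n\le\bar\eps$. \qed

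\section{Multidirectional Compensation and Matching Lower Bounds}\label{sec:lower}

Let $\eps=\min\{1,\sqrt{d/n}\}$, $\theta_0=(\delta_0,vI_d)$ and $F_0=N(0,vI_d)$. We use Fano's inequality in the following standard form \citep[Chapter~2]{tsybakov2009}. Suppose that $M\ge16$ parameters are pairwise at distance at least $\Delta$ in the loss, and that their laws satisfy $n\KL(F_i\|F_0)\le\frac18\log M$. Then the minimax risk is at least $c\Delta$.

\begin{lemma}[Hidden direction]\label{lem:test}
There is an absolute constant $c_1>0$ with the following property. Let $\theta_u\in\M_{k,d}$ be indexed by the unit vectors $u\in\R^{d'}$, with $n\chi^2(F_{\theta_u},F_0)\le c_1d'$. Suppose that $\theta_u$ is at distance at least $\Delta$ from $\theta_0$, and from $\theta_{u'}$ whenever $|u^Tu'|\le1/2$. Then the minimax risk is at least $c\Delta$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a given vector in $\{\pm1/\sqrt{d'}\}^{d'}$ has absolute inner product above $1/2$ with at most a fraction $2e^{-d'/8}$ of that set. Greedy selection gives $\frac12e^{d'/8}$ vectors with pairwise absolute inner products at most $1/2$. If $d'$ exceeds an absolute constant, use Fano's inequality and $\KL\le\chi^2$. Otherwise $n\KL(F_{\theta_u}\|F_0)\le1/8$ for small $c_1$, and Le Cam's two-point bound applies to $\theta_u$ and $\theta_0$.
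\end{proof}

\subsection{Compensation in Several Directions}

The following family reduces to the collinear one of \citet{bui2026} when $\ell=1$. Put $K(1,j)=j$, and $K(\ell,j)=\binom{\ell+2j}{\ell}$ for $\ell\ge2$.

\begin{proposition}[Cubature alternatives]\label{prop:cubature}
Let $j\ge2$ and $1\le\ell\le\min\{d,j\}$. There is a random vector $\zeta\in\R^\ell$, taking at most $K(\ell,j)$ values, with $\E|\zeta|\ge\sqrt{\ell/3}$ and the following property. If $K(\ell,j)\le k$, $0<t^2\le c/j$, and $U:\R^\ell\to\R^d$ is a linear isometry, then
\[
P=\operatorname{law}(tU\zeta),\qquad\Sigma=vI_d-t^2UU^T
\]
define an element of $\M_{k,d}$, and $\chi^2(F_{P,\Sigma},F_0)\le(Ct^2)^{2j}$.
\end{proposition}

The proof is in Appendix~\ref{app:cubature}. To use it, let $d'=\lfloor d/\ell\rfloor\ge d/(2j)$ and regard $\R^\ell\otimes\R^{d'}$ as a subspace of $\R^d$. For a unit vector $u\in\R^{d'}$, put $U_ux=x\otimes u$, and let $\theta_u=(P_u,\Sigma_u)$ be the resulting parameter.

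Suppose that $|u^Tu'|\le1/2$. The point $U_ux$ is at distance at least $\frac{\sqrt3}2|x|$ from the range of $U_{u'}$. The matrix $I_\ell\otimes(uu^T-u'u'^T)$ has $2\ell$ singular values equal to $\sqrt{1-(u^Tu')^2}$. Hence
\[
W_q(P_u,P_{u'})\ge\tfrac12t\sqrt\ell,\qquad\|\Sigma_u-\Sigma_{u'}\|_p\ge\tfrac12\ell^{1/p}t^2 .
\]
The same bounds hold between $\theta_u$ and $\theta_0$. Take $t^2=c_2\min\{1/j,\eps^{1/j}\}$ with $c_2$ a small constant. Then $n\chi^2\le(Cc_2)^{2j}d\le c_1d'$. Lemma~\ref{lem:test} shows that, whenever $K(\ell,j)\le k$,
\begin{equation}\label{eq:lower}
\mathcal R_{P,q}\ge c\sqrt{\ell\min\{1/j,\eps^{1/j}\}},\qquad
\mathcal R_{\Sigma,p}\ge c\,\ell^{1/p}\min\{1/j,\eps^{1/j}\}.
\end{equation}

If $k\le L$, take $\ell=1$ and $j=k$. By \eqref{eq:regimes}, this gives the bounds $c\sqrt{mh}$ and $cm^{1/p}h$.

If $k>L$, take $j=\max\{2,\lceil L\rceil\}$. Then $L\le j\le\min\{2L,k\}$, so $\min\{1/j,\eps^{1/j}\}\ge h/2$. Take $\ell=\max\{1,\lfloor c_3m\rfloor\}$, where $c_3<1$ is a small absolute constant. Then $c_3m/2\le\ell\le\min\{d,j\}$. It remains to check that $K(\ell,j)\le k$ when $\ell\ge2$ and $k<\infty$. In that case $m_*\ge2$, so $\ell\le2c_3\log k/\lambda$. The function $y\mapsto y\log(e(1+4L/y))$ is increasing, and $\log(1+\varrho\lambda)\le2\lambda$. Therefore
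\[
\log K(\ell,j)\le\ell\log\Big(e\Big(1+\frac{4L}\ell\Big)\Big)
\le\frac{2c_3\log k}\lambda\Big(\log\frac{2e}{c_3}+2\lambda\Big)\le\log k
\]
for small $c_3$, because $\lambda\ge\log2$. So \eqref{eq:lower} again gives $c\sqrt{mh}$ and $cm^{1/p}h$.

\subsection{The Remaining Terms}

For the term $\eps^{1/q}$, take $P_u=(1-c\eps)\delta_0+c\eps\,\delta_{Ru}$ and $\Sigma=vI_d$, with $u$ a unit vector in $\R^d$. The $\chi^2$ divergence from $F_0$ is $c^2\eps^2(e^{R^2/v}-1)$. To reach $\delta_0$, or $P_{u'}$ with $|u^Tu'|\le1/2$, the atom at $Ru$ must move a distance of at least $R$. Lemma~\ref{lem:test} gives $\mathcal R_{P,q}\ge c\eps^{1/q}$.

For bounded $d$, the term $d^{1/p}\eps$ is at most $Ch$ and is already covered. For large $d$, put $d'=\lfloor d/2\rfloor$. At least half of the sign matrices $S\in\{\pm1\}^{d'\times d'}$ have $\|S\|_{\op}\le C\sqrt{d'}$. By Hoeffding's inequality and greedy selection, there are $\frac12e^{d'^2/8}$ such matrices that pairwise differ in at least $d'^2/4$ entries. Take $P=\delta_0$ and
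\[
\Sigma_S=vI_d+\frac{c_4\eps}{\sqrt{d'}}\begin{pmatrix}0&S\\S^T&0\end{pmatrix},
\]
padding with zeros if $d$ is odd. For a small constant $c_4$, these matrices are admissible and $n\KL\le Cc_4^2d^2$ meets the condition in Fano's inequality. The difference $\Xi$ of two of them has $\|\Xi\|_2^2\ge c\eps^2d$ and $\|\Xi\|_{\op}\le C\eps$. Hence $\|\Xi\|_1\ge c\eps d$, and so $\|\Xi\|_p\ge cd^{1/p}\eps$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:adapt}(ii)}

Here constants may depend on $k$ and $\alpha$. Put $\beta=\frac12(\alpha-\frac1{4k})$. Use Proposition~\ref{prop:cubature} with $\ell=1$, $j=k$ and $t=c(\log n/n)^{1/(4k)}$. For small $c$ and large $n$, the resulting law $F$ satisfies $\chi^2(F,F_0)\le\beta\log n/n$, so $1+\chi^2(F^{\otimes n},F_0^{\otimes n})\le n^\beta$.

Let $\Delta=W_1(P,\delta_0)\ge t/2$ and $\Omega=\{W_1(\widehat P,\delta_0)\ge\Delta/2\}$. Markov's inequality gives $F_0^{\otimes n}(\Omega)\le4n^{-\alpha}/t\le Cn^{-2\beta}$. By Cauchy--Schwarz, $F^{\otimes n}(\Omega)\le Cn^{-\beta/2}\le1/2$ for large $n$. Outside $\Omega$ we have $W_1(\widehat P,P)\ge\Delta/2$, so the risk under $F$ is at least $\Delta/4$. For the covariance, repeat the argument with $\Delta=t^2$. \qed

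\section{Discussion}\label{sec:discussion}

Additional components make the problem harder in two stages. Up to $k=L$, they lengthen the run of Gaussian moments that the mixing measure can imitate along one direction. After that, the bounded support caps the hidden variance per direction, and further components only increase the number of directions in which variance is hidden. The operator norm does not register this second stage, but the Wasserstein distances do.

\paragraph{Scope and limitations.}
We do not track the dependence of the constants on $R,a,b$ or $q$. The estimators search over exponentially large nets and a countable parameter set, and we make no claim about efficient algorithms. Theorem~\ref{thm:adapt}(ii) concerns expected loss; it does not assert a logarithmic penalty for bounds in probability. Component-specific covariances are not treated.

\appendix

\section{Moment Comparisons}\label{app:moments}

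\subsection{Proof of Lemma~\ref{lem:cancel}}

Write $\Sigma_E,\Lambda_E$ for the compressions to $E$. The matrix $\Gamma=\Sigma_E-H_E^+=\Lambda_E-H_E^-$ has operator norm at most $b$. For complex $z$,
\[
\int e^{zu^Tx}\,d(A-B)=e^{-z^2u^T\Gamma u/2}\int e^{zu^Tx}\,d(F_{P,\Sigma}-F_{Q,\Lambda}).
\]
On the circle $|z|=\sqrt r$, the right side has modulus at most
\[
\eps e^{br/2}\sum_{i\ge1}\frac{(\kappa ir)^{i/2}}{i!}\le\eps e^{br/2}\sum_{i\ge1}\frac{(e\kappa r)^{i/2}}{\sqrt{i!}}\le\eps e^{Cr}.
\]
The last step uses $\sum_iy^i/\sqrt{i!}\le\sqrt2e^{y^2}$. Cauchy's estimate bounds the $r$th derivative at zero by $r!\,r^{-r/2}\eps e^{Cr}$, which proves the first claim. The second follows from $\|T_r\|_F^2=\int\langle T_r,x^{\otimes r}\rangle\,d(A-B)$. \qed

\subsection{Proof of Lemma~\ref{lem:scalar}}

Here $A=P_E*N(0,\eta)$ and $B=Q_E$. Let $\pi$ be a monic polynomial of degree $r\ge1$ with all roots in $[-R,R]$. Its coefficients have absolute sum at most $(1+R)^r$, so Lemma~\ref{lem:cancel} gives
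\begin{equation}\label{eq:monic}
\Big|\int\pi\,d(A-B)\Big|\le\eps(Cr)^{r/2}.
\end{equation}
If $G\sim N(0,1)$, the top Hermite coefficient of $\pi(x+\sqrt\eta G)$ is $\eta^{r/2}$ for every $x$. Hence $\int\pi^2\,dA\ge r!\,\eta^r$.

Take $\pi(x)=x^j$ with $j=\lfloor L\rfloor$, and apply \eqref{eq:monic} to $\pi^2$. This gives $j!\,\eta^j\le R^{2j}+\eps(Cj)^j$, so $\eta\le C(1/j+\eps^{1/j})\le C/L$. If $k<\infty$, take instead $\pi$ of degree $k$ vanishing on $\supp B$. This gives $k!\,\eta^k\le\eps(Ck)^k$, so $\eta\le C\eps^{1/k}$. Together these prove $\eta\le Ch$.

For \eqref{eq:newton}, list the roots of this last $\pi$ twice each as $y_1,\dots,y_{2k}$, and put $\pi_r(x)=\prod_{i\le r}(x-y_i)$. Newton's interpolation formula reads
\[
f(x)=\sum_{r=0}^{2k-1}f[y_1,\dots,y_{r+1}]\,\pi_r(x)+f[y_1,\dots,y_{2k},x]\,\pi_{2k}(x).
\]
By the Hermite--Genocchi formula, a divided difference of order $r$ has modulus at most $\|f^{(r)}\|_\infty/r!$. The constant term integrates to zero against $A-B$. The polynomial $\pi_{2k}=\pi^2$ is nonnegative and vanishes on $\supp B$. So the remainder contributes at most $\|f^{(2k)}\|_\infty\int\pi_{2k}\,d(A-B)/(2k)!$. Now apply \eqref{eq:monic} and $r!\ge(r/e)^r$. \qed

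\subsection{The Bound $W_{2k}^{2k}\le C\eps$ for Bounded $k$}

In this subsection constants may depend on $k$. We use the projection argument of \citet[Lemma~3.1]{doss2023}, in the form given by \citet{bui2026}. The two supports contain at most $2k$ points and span at most $2k$ dimensions. By a union bound, a random unit vector $u$ in this span satisfies $|u^T(x-y)|\ge c|x-y|$ for all support points $x,y$, with positive probability. A coupling of the projections onto such a $u$ lifts to a coupling of $P$ and $Q$. It therefore suffices to treat these projections. Let $E$ be the line spanned by $u$, and assume by symmetry that $\eta=H_E\ge0$.

Consider a gap of length $\gamma\le2R$ between consecutive points of $\supp P_E\cup\supp Q_E$. Choose a smooth $f$ with values in $[0,1]$ that falls from $1$ to $0$ within the middle third of the gap and has $\|f^{(r)}\|_\infty\le C\gamma^{-r}$ for $r\le2k$. Lemma~\ref{lem:scalar} gives $|\int f\,d(A-Q_E)|\le C\eps\gamma^{-2k}$. It also gives
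\[
\Big|\int f\,d(A-P_E)\Big|\le\Pr\{\sqrt\eta|G|>\gamma/3\}\le C\eta^k\gamma^{-2k}\le C\eps\gamma^{-2k}.
\]
The monotone coupling crosses the gap with probability $|\int f\,d(P_E-Q_E)|\le C\eps\gamma^{-2k}$. The $2k$th power of a displacement is at most $C$ times the sum of $\gamma^{2k}$ over the gaps crossed. There are fewer than $2k$ gaps, so $W_{2k}^{2k}(P_E,Q_E)\le C\eps$. \qed

\section{The Spectrum of the Covariance Error}\label{app:spectrum}

We prove Proposition~\ref{prop:spectrum}. The bound $\|H\|_{\op}\le Ch$ follows from Lemma~\ref{lem:scalar}, after exchanging the two models if necessary. By the same symmetry it suffices to treat the positive eigenvalues $\eta_1\ge\eta_2\ge\cdots$. Let $E_r$ be spanned by the first $r$ eigenvectors. On this subspace $H_{E_r}\succeq\eta_rI$ and $B=Q_{E_r}$.

\subsection{Second Moments}

For a unit vector $u\in E_r$, Lemma~\ref{lem:cancel} applied to second moments gives
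\[
u^THu\le\int(u^Tx)^2\,dQ+C_0\eps .
\]
Summing over the eigenvectors yields
\begin{equation}\label{eq:trace}
\sum_{i\le r}(\eta_i-C_0\eps)\le R^2 .
\end{equation}
If $r>k$, we can choose $u$ orthogonal to $\supp Q$, and so $\eta_r\le C_0\eps$. The quantity $\Upsilon=\sum_i(\eta_i-C_0\eps)_+$ therefore satisfies
\begin{equation}\label{eq:three}
\Upsilon\le\min\Big\{R^2,\ Cdh,\ \sum_{r\le k}\eta_r\Big\}.
\end{equation}

\subsection{A Rank Argument}

We claim that, for $r,j\ge1$,
\begin{equation}\label{eq:rank}
r\eps\le1\quad\text{and}\quad\binom{r+j-1}j>k\qquad\Longrightarrow\qquad\eta_r\le C\eps^{1/(2j)} .
\end{equation}
The binomial coefficient is the dimension of the space of symmetric $j$-tensors on $E_r$. So there is such a tensor $S$, with $\|S\|_F=1$, for which $\pi(x)=\langle S,x^{\otimes j}\rangle$ vanishes on $\supp B$.

Let $g$ be standard Gaussian on $E_r$. For each $x$, the degree-$j$ Hermite component of $\pi(x+H_{E_r}^{1/2}g)$ has second moment $j!\,\|(H_{E_r}^{1/2})^{\otimes j}S\|_F^2\ge j!\,\eta_r^j$. Consequently
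\[
j!\,\eta_r^j\le\int\pi^2\,d(A-B)=\langle T_{2j},S\otimes S\rangle\le\|T_{2j}\|_F .
\]
By \eqref{eq:trace}, $\tr H_{E_r}\le R^2+C_0$, so $\int|x|^{2j}\,d(A+B)\le(Cj)^j$. Lemma~\ref{lem:cancel} then gives $\|T_{2j}\|_F\le\sqrt\eps\,(Cj)^j$. This proves \eqref{eq:rank}.

\subsection{Summing the Eigenvalues}

Suppose first that $k\le L$, so that $k\eps\le1$. If $k<32$, then $\Upsilon\le k\eta_1\le Ch$. Otherwise take $j=\lfloor k/4\rfloor$. For $r\ge3$ we have $\binom{r+j-1}j\ge\binom{j+2}2>k^2/32\ge k$. So \eqref{eq:rank} gives $\eta_r\le C\eps^{2/k}=Ch^2\le Ch/k$ for $3\le r\le k$. Again $\Upsilon\le Ch$.

Now suppose that $k>L$, so that $h=1/L$. By \eqref{eq:three}, $\Upsilon\le C\min\{L,d\}h$. It remains to show $\Upsilon\le Cm_*h$ for finite $k$. Let $\varrho_0$ be a large absolute constant. If $\varrho\le\varrho_0$, then $m_*\ge cL$ and we are done. Assume $\varrho>\varrho_0$. Then $L$ is large, $\lambda\ge14$, $\log k\le L$ and $k\eps\le1$.

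Put $J=\lfloor L/6\rfloor\ge L/7$ and $r_0=\lceil2\log k/\lambda\rceil\le2m_*$. The function $y\mapsto y\log(1+J/y)$ is increasing. So for $r>r_0$,
\[
\log\binom{r+J-1}J\ge\log\binom{r_0+J}{r_0}\ge r_0\log\Big(1+\frac J{r_0}\Big)\ge\frac{2\log k}\lambda\log\Big(1+\frac{\varrho\lambda}{14}\Big)>\log k .
\]
Hence $\eta_r\le C\eps^{1/(2J)}\le CL^{-3}$ for $r_0<r\le k$.

For $L^2<r\le k$ we use a smaller degree, namely $j=\lfloor2\log k/\log r\rfloor+1$. It satisfies $j\le3\log k/\log r\le L\le\sqrt r$. Therefore $\binom{r+j-1}j\ge(r/j)^j\ge r^{j/2}>k$, and \eqref{eq:rank} gives
\[
\eta_r\le C\eps^{1/(2j)}\le Cr^{-\varrho\log L/6}\le Cr^{-2}.
\]
Combining the three ranges of $r$,
\[
\Upsilon\le r_0\eta_1+CL^2\cdot L^{-3}+C\sum_{r>L^2}r^{-2}\le Cm_*/L .
\]
This proves Proposition~\ref{prop:spectrum}. \qed

\section{Lowering the Noise Level and Coupling}\label{app:noise}

\subsection{Proof of Lemma~\ref{lem:noise}}

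We may assume $s<s'$. Put $\mu=(A-B)/2$ and $\nu=(A+B)/2$, so that $|\mu|\le\nu$. Write $\nu=\sum_{i\le K}w_i\nu_i$, where $K\le2k$, $w_i>0$, and $\nu_i$ is Gaussian with covariance $\Gamma_i$ of trace at most $\tau$. Let $Z\sim\nu$ and let $g$ be an independent standard Gaussian vector. For a finite signed measure $\sigma$ define
\[
\Phi_\sigma(z)=\int\exp\big(z\,g^T(x-Z)-\tfrac12z^2|x-Z|^2\big)\,d\sigma(x).
\]
For real $z>0$ and $Y=Z+g/z$, this equals $(\sigma*\phi_{1/z})(Y)/\phi_{1/z}(Y-Z)$. Since $Y$ has density $\nu*\phi_{1/z}$,
\begin{equation}\label{eq:posterior}
V(1/z)=\E\frac{|\Phi_\mu(z)|}{\Phi_\nu(z)} .
\end{equation}
Integrating over $g$ shows that $\E\Phi_\nu(z)=1$ for real $z$.

\paragraph{Real arguments.}
By Cauchy--Schwarz, \eqref{eq:posterior} and the monotonicity of $V$,
\begin{equation}\label{eq:slit}
\E|\Phi_\mu(z)|^{1/2}\le V(s')^{1/2}\qquad(0<z\le1/s').
\end{equation}
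For the denominator, condition on the component from which $Z$ is drawn and use $\Phi_\nu\ge w_i\Phi_{\nu_i}$. For a scalar Gaussian $Z$ of variance $\eta$, let $p_Y$ be the density of $Y$. A Gaussian integral gives $\int\E\phi_{1/z}(y-Z)^2/p_Y(y)\,dy=1+z^2\eta$. Diagonalizing each $\Gamma_i$, we obtain
\begin{equation}\label{eq:denominator}
\E\,\Phi_\nu(z)^{-1}\le\sum_i\det(I+z^2\Gamma_i)\le Ke^{\tau z^2}\qquad(z>0).
\end{equation}

\paragraph{Complex arguments.}
Let $|\arg z|\le\pi/6$, and put $\alpha=\operatorname{Re}z$ and $\beta=\operatorname{Re}z^2$. Then $\alpha^2\le2\beta$. The integrand defining $\Phi_\mu$ has modulus
\[
\exp\big(\alpha\,g^T(x-Z)-\tfrac12\beta|x-Z|^2\big)\le e^{|g|^2}.
\]
So, for fixed $(Z,g)$, the function $\Phi_\mu$ is bounded and continuous on the closed sector and holomorphic inside it.

For a scalar variable $X\sim N(y,\eta)$ and a real number $g_1$,
\[
\E_X\,e^{\alpha g_1X-\beta X^2/2}=(1+\beta\eta)^{-1/2}\exp\Big(\frac{\eta\alpha^2g_1^2+2\alpha yg_1-\beta y^2}{2(1+\beta\eta)}\Big).
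\]
Take the square root and integrate over $g_1\sim N(0,1)$, using
\[
\E e^{c'g_1^2/2+c''g_1}=(1-c')^{-1/2}\exp\Big(\frac{c''^2}{2(1-c')}\Big),\qquad
c'=\frac{\eta\alpha^2}{2(1+\beta\eta)},\quad c''=\frac{\alpha y}{2(1+\beta\eta)} .
\]
Since $\alpha^2\le2\beta$, we have $1-c'\ge(1+\beta\eta)^{-1}$. The result is therefore at most
\[
(1+\beta\eta)^{1/4}\exp\Big(\frac{(\alpha^2-2\beta)y^2}{8(1+\beta\eta)}\Big)\le(1+\beta\eta)^{1/4}.
\]
Apply this coordinatewise to each $\nu_i$, conditionally on $Z$. Subadditivity of the square root gives
\begin{equation}\label{eq:sector}
\E|\Phi_\mu(z)|^{1/2}\le\sum_i\sqrt{w_i}\,\det(I+\beta\Gamma_i)^{1/4}\le\sqrt K\,e^{\tau\operatorname{Re}z^2/4}.
\end{equation}

\paragraph{Interpolation.}
Remove the slit $(0,1/s']$ from the open sector. The map $z\mapsto(z^6-s'^{-6})^{1/2}$ sends the remaining domain conformally onto the right half-plane. It sends the slit to the imaginary segment between $\pm is'^{-3}$. The harmonic measure of the slit seen from $1/s$ is therefore
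\[
\vartheta=\frac2\pi\arcsin\big((s/s')^3\big)\ge\frac2\pi(s/s')^3 .
\]
Let $\varpi_0$ and $\varpi_1$ be the normalized restrictions of this harmonic measure to the slit and to the two rays. The function $\Psi(z)=e^{-\tau z^2/2}\Phi_\mu(z)$ is bounded and holomorphic. Subharmonicity of $\log|\Psi|$ and Jensen's inequality give
\[
|\Psi(1/s)|^{1/2}\le\Big(\int|\Psi|^{1/2}d\varpi_0\Big)^{\vartheta}\Big(\int|\Psi|^{1/2}d\varpi_1\Big)^{1-\vartheta}.
\]
Take expectations, and use H\"older's inequality with \eqref{eq:slit} and \eqref{eq:sector}. This yields
\[
\E|\Phi_\mu(1/s)|^{1/2}\le\sqrt K\,e^{\tau/(4s^2)}V(s')^{\vartheta/2}.
\]
The ratio in \eqref{eq:posterior} is at most one, so it is bounded by its fourth root. By Cauchy--Schwarz, Jensen's inequality and \eqref{eq:denominator},
\[
V(s)\le\big(\E|\Phi_\mu(1/s)|^{1/2}\big)^{1/2}\big(\E\,\Phi_\nu(1/s)^{-1}\big)^{1/4}\le\sqrt K\,e^{3\tau/(8s^2)}V(s')^{\vartheta/4}.
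\]
Since $V\le1$ and $\vartheta/4\ge(s/s')^3/(2\pi)$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:coupling}}

Let $Z\sim P$ and $\gamma\sim N(0,H_E^+)$. Define $Y_0=Z+\gamma+s_0g_0$ and $Y_{i+1}=Y_i+\sqrt3s_ig_{i+1}$, where the $g_i$ are standard Gaussian on $E$ and all variables are independent. Then $Y_i\sim A*\phi_{s_i}$. Define $Z'$ and $Y_i'$ in the same way from $Q$ and $H_E^-$.

If $d_E\le\log k$, let $\psi$ be the identity on $E$. Otherwise let $\psi(y)$ be a nearest point to $y$ in the finite set $\supp P\cup\supp Q$, with ties broken by a fixed order. Put $\Delta_i=|\psi(Y_i)-Z|$ and $\Delta_i'=|\psi(Y_i')-Z'|$. We claim that
\begin{equation}\label{eq:decode}
\E\Delta_i^{5q}+\E\Delta_i'^{\,5q}\le C_q\,e(s_i)^{5q}.
\end{equation}
For the identity map this is a Gaussian moment bound. For the nearest-point map, write $Y_i=Z+\gamma+s_ig$. The inequality $|Y_i-\psi(Y_i)|\le|Y_i-Z|$ gives $\Delta_i^2\le2(Y_i-Z)^T(\psi(Y_i)-Z)$. Hence
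\[
\Delta_i\le2|\gamma|+2s_i\max_{y}\frac{|g^T(y-Z)|}{|y-Z|},
\]
where $y$ ranges over the support points other than $Z$. Given $Z$, this is a maximum of at most $2k$ absolute standard Gaussians. That proves \eqref{eq:decode}.

The chains $(Y_i)$ and $(Y_i')$ have the same transition kernels. The maximal coupling theorem \citep{griffeath1975,goldstein1979} states that two such chains can be coupled so that, for all $i$ simultaneously, $\Pr\{Y_i\ne Y_i'\}$ equals the total variation distance between their laws at time $i$. Use this coupling, and draw $Z$ and $Z'$ from their conditional laws given the respective paths. The first meeting time $T$ then satisfies $\Pr\{T>i\}\le V(s_i)$.

On $\{T=i\}$ we have $|Z-Z'|\le\Delta_i+\Delta_i'$, and on $\{T>I\}$ we have $|Z-Z'|\le2R$. H\"older's inequality and \eqref{eq:decode} give
\[
\E|Z-Z'|^q\le C_q\,e(s_0)^q+C_q\sum_{i=1}^Ie(s_i)^q\,V(s_{i-1})^{4/5}+(2R)^qV(s_I).
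\]
The lemma follows because $e(s_i)\le2e(s_{i-1})$. \qed

\section{Bounded Gaussian Cubature and Its Information}\label{app:cubature}

We prove Proposition~\ref{prop:cubature}. Let $G\sim N(0,I_\ell)$. We first construct $\zeta$, with at most $K(\ell,j)$ values, so that
\begin{equation}\label{eq:cubature}
|\zeta|^2\le10j,\qquad\E|\zeta|^4\le3\ell^2,\qquad\E\zeta^\alpha=\E G^\alpha\quad(|\alpha|\le2j-1).
\end{equation}
Recall that the $j$-point Gauss quadrature of a law on the line has positive weights and is exact through degree $2j-1$. Its nodes are the eigenvalues of the $j\times j$ Jacobi matrix of that law.

For $\ell=1$, use the Gauss quadrature of $N(0,1)$. Its Jacobi matrix has zero diagonal and off-diagonal entries $\sqrt i$ for $i<j$, so $|\zeta|\le2\sqrt j$. The fourth moment is $1$ if $j=2$ and $3$ otherwise.

For $\ell\ge2$, let $\Xi$ follow the $j$-point Gauss quadrature of the law of $|G|^2$. Its Jacobi matrix has diagonal entries $4i+\ell$ and off-diagonal entries $2\sqrt{i(i+\ell/2-1)}$, for $i<j$. Gershgorin's theorem gives $0<\Xi\le8j+2\ell\le10j$. Multiply $\sqrt\Xi$ by an independent uniform unit vector. The product has the moments of $G$ through degree $4j-1$. By Carath\'eodory's theorem, there is a law on at most $\binom{\ell+2j}\ell$ points of its compact support with the same moments through degree $2j$. Let $\zeta$ have this law. Then $\E|\zeta|^4=\ell(\ell+2)$, and \eqref{eq:cubature} holds.

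In both cases H\"older's inequality gives $\E|\zeta|\ge(\E|\zeta|^2)^{3/2}/(\E|\zeta|^4)^{1/2}\ge\sqrt{\ell/3}$. For $t^2\le c/j$ with $c$ small, we have $t|\zeta|\le R$, $t^2\le v-a$ and $s:=t/\sqrt v\le1/2$. In particular, $(P,\Sigma)$ is admissible.

The divergence is bounded as in the scalar argument of \citet{bui2026}. The laws $F_{P,\Sigma}$ and $F_0$ share an independent Gaussian factor orthogonal to the range of $U$. After rescaling, it remains to compare $Y_s=s\zeta+\sqrt{1-s^2}\,G$ with $G$. The likelihood ratio is
\[
x\longmapsto(1-s^2)^{-\ell/2}\,\E\exp\Big(\frac{|\zeta|^2}2-\frac{|\zeta-sx|^2}{2(1-s^2)}\Big),
\]
which is at most $(4/3)^{j/2}e^{5j}\le e^{6j}$ for $s\le1/2$. Thus $\chi^2(Y_{1/2},G)\le e^{6j}$.

The multivariate Hermite polynomials satisfy $\E\,\mathrm{He}_\alpha(Y_s)=s^{|\alpha|}\E\,\mathrm{He}_\alpha(\zeta)$. By \eqref{eq:cubature}, this vanishes for $1\le|\alpha|<2j$. Parseval's identity now gives
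\[
\chi^2(Y_s,G)=\sum_{|\alpha|\ge2j}s^{2|\alpha|}\frac{(\E\,\mathrm{He}_\alpha(\zeta))^2}{\alpha!}\le(2s)^{4j}\chi^2(Y_{1/2},G)\le(4e^3t^2/v)^{2j}.
\]
This proves Proposition~\ref{prop:cubature}. \qed

\begin{thebibliography}{99}

\bibitem[Bariletto et~al.(2026)]{bariletto2026}
N.~Bariletto et~al. Preprint on infinite homoscedastic location-scale mixtures, 2026. Cited as described by \citet{bui2026} and \citet{nguyen2026}.

\bibitem[Brown and Low(1996)]{brown1996}
L.~D. Brown and M.~G. Low. A constrained risk inequality with applications to nonparametric functional estimation. \emph{Annals of Statistics}, 24, 1996.

\bibitem[Bui(2026)]{bui2026}
Q.~D. Bui. Sharp dimension-dependent rates for Gaussian mixtures with an unknown common covariance. arXiv:2611.36146, 2026.

\bibitem[De et~al.(2016)]{de2016}
A.~De, M.~Saks, and S.~Tang. Noisy population recovery in polynomial time. In \emph{FOCS}, 2016.

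\bibitem[Diakonikolas et~al.(2017)]{dks2017}
I.~Diakonikolas, D.~M. Kane, and A.~Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. In \emph{FOCS}, 2017.

\bibitem[Do and Dao(2026)]{do2026}
T.~N. Do and H.~Q. Dao. Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures. arXiv:2611.36890, 2026.

\bibitem[Doss et~al.(2023)]{doss2023}
N.~Doss, Y.~Wu, P.~Yang, and H.~H. Zhou. Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Annals of Statistics}, 51, 2023. arXiv:2002.05818.

\bibitem[Goldstein(1979)]{goldstein1979}
S.~Goldstein. Maximal coupling. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 46, 1979.

\bibitem[Griffeath(1975)]{griffeath1975}
D.~Griffeath. A maximal coupling for Markov chains. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 31, 1975.

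\bibitem[Heinrich and Kahn(2018)]{heinrich2018}
P.~Heinrich and J.~Kahn. Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Annals of Statistics}, 46, 2018.

\bibitem[Kotekal(2024)]{kotekal2024}
S.~Kotekal. Variance estimation in compound decision theory under boundedness. In \emph{NeurIPS}, 2024.

\bibitem[Lepskii(1990)]{lepskii1990}
O.~V. Lepskii. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory of Probability and Its Applications}, 35, 1990.

\bibitem[Lovett and Zhang(2015)]{lovett2015}
S.~Lovett and J.~Zhang. Improved noisy population recovery, and reverse Bonami--Beckner inequality for sparse functions. In \emph{STOC}, 2015.

\bibitem[Ma and Wu(2015)]{ma2015}
Z.~Ma and Y.~Wu. Volume ratio, sparsity, and minimaxity under unitarily invariant norms. \emph{IEEE Transactions on Information Theory}, 61, 2015.

\bibitem[Nguyen et~al.(2026)]{nguyen2026}
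T.~Nguyen, D.~Le, N.~Bariletto, and N.~Ho. Local latent recovery in infinite Gaussian mixtures: sharp near-polynomial rates. arXiv:2612.13478, 2026.

\bibitem[Polyanskiy et~al.(2017)]{polyanskiy2017}
Y.~Polyanskiy, A.~T. Suresh, and Y.~Wu. Sample complexity of population recovery. In \emph{COLT}, 2017. arXiv:1702.05574.

\bibitem[Tsybakov(2009)]{tsybakov2009}
A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[Wu and Yang(2020)]{wu2020}
Y.~Wu and P.~Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Annals of Statistics}, 48, 2020. arXiv:1807.07237.

\end{thebibliography}
\end{document}
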